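\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\hh}{\mathcal H}
\newcommand{\ff}{\mathcal F}
\newcommand{\cc}{\mathcal C}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\QZl}{\mathbb Q_\ell/\mathbb Z_\ell}
\newcommand{\nH}{H_{\mathrm{nr}}}
\newcommand{\eH}{H_{\text{\rm\'et}}}
\newcommand{\sm}{\smallsetminus}

\title{Generators and relations for the birational invariants in the Bloch--Ogus spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $n$ over a perfect field of cohomological dimension at most $d$. Pirutka proved that the groups $H^i(X,\hh^{n+d}(\mu_{\ell^r}^{\otimes j}))$ are birational invariants. We give a presentation of these groups. The generators are unramified classes on smooth projective varieties of dimension $n-i$, and the relations come from smooth projective varieties of dimension $n-i+1$. It follows that the groups are invariant under every correspondence which is bijective on $CH_0$ over the fields of transcendence degree at most $n-i+1$. Over a finite field we obtain the same generators for the groups $H^i(X,\hh^n(\QZl(n-1)))$, $i<n-1$.
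\end{abstract}

\section{Introduction}

Fix a field $k$, a prime $\ell$ invertible in $k$, and a discrete $\ell$-primary torsion Galois module $A$ over $k$, with Tate twists $A(s)$. On a smooth $k$-variety $X$ of dimension $n$, let $\hh^q(A(s))$ be the Zariski sheafification of \'etale cohomology in degree $q$. These sheaves appear in the spectral sequence of Bloch and Ogus \cite{BO}
$$E_2^{pq}=H^p(X,\hh^q(A(n)))\Rightarrow \eH^{p+q}(X,A(n)).$$
If $\mathrm{cd}_\ell\,k\le d$, the last row that can be nonzero is $q=n+d$. We index this row by dimension:
$$K_a(X)=H^{n-a}(X,\hh^{n+d}(A(n))).$$
This is the homology in degree $a$ of the complex
\begin{equation}\label{kato}
\cdots\to\bigoplus_{x\in X_{(a)}}H^{a+d}(\kappa(x),A(a))\to\cdots\to\bigoplus_{x\in X_{(0)}}H^{d}(\kappa(x),A),
\end{equation}
where $X_{(a)}$ is the set of points of dimension $a$. For a smooth variety $T$ of dimension $a$, the group $K_a(T)$ is the unramified cohomology group $\nH^{a+d}(T,A(a))$.

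Pirutka \cite[Th.~3.3]{Pi} proved, for $A=\mu_{\ell^r}^{\otimes j}$, that $K_a$ is a stable birational invariant of smooth projective varieties. Her argument, like that of Colliot-Th\'el\`ene and Voisin \cite{CTV} over $\mathbb C$, uses the action of correspondences. It shows in fact that $K_a(X)$ depends only on the birational motive of $X$ in the sense of \cite{KaS}. The method has since been applied to reciprocity sheaves \cite{BRS} and to refined unramified cohomology \cite{S1}. It requires information on the diagonal, that is, on zero-cycles over a field of transcendence degree $n$, however small $a$ may be. It also gives no description of the groups.

In section \ref{main} we give such a description, for $k$ perfect and $X$ smooth and projective (Theorem \ref{pres}). \emph{Every class in $K_a(X)$ is the push-forward of an unramified class on a smooth projective variety of dimension $a$, and all relations come from residues along smooth divisors in smooth projective varieties of dimension $a+1$.} The dimension $a$ is the least possible. The point is smoothness: a cycle of (\ref{kato}) lives on a singular subvariety, and it may become ramified on a resolution. In ordinary cohomology, a class supported on a subvariety need not come from any smooth variety of the same dimension \cite{BeO}.

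We deduce a stronger form of Pirutka's theorem (Theorem \ref{inv}). \emph{The action of a correspondence on $K_a$ is determined by its action on zero-cycles over the fields of transcendence degree $a$. If the latter action is bijective in transcendence degree $a$ and surjective in transcendence degree $a+1$, the correspondence is bijective on $K_a$.} The dimensions of the varieties play no role. We also obtain a necessary and sufficient condition for the birational invariance of the terms $E_2^{p,n+d-1}$, $0<p<n$ (Corollary \ref{next}).

Over a finite field, Pirutka \cite[Th.~4.5]{Pi} found a second family of invariants, the groups $H^i(X,\hh^n(\QZl(n-1)))$ with $i<n-1$. In section \ref{fin} we prove that they too are generated by unramified classes in dimension $n-i$, in this whole range (Theorem \ref{thfin}). We do not determine the relations in that case.

No conjecture and no resolution of singularities is used. The combination of the affine Lefschetz theorem with normal crossing divisors and Gabber's alterations comes from the work of Jannsen--Saito \cite{JS} and Kerz--Saito \cite{KeS} on Kato's conjecture. We add two steps. First, the top sheaf $\hh^{n+d}$ has very few nonzero Nisnevich stalks, and this lets us move the obstruction to lifting a class to \'etale cohomology into the double locus of a normal crossing divisor. Second, a general ample divisor through that part of the double locus has singularities which the complex (\ref{kato}) does not see.

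\section{Recollections on Kato homology}\label{rec}

From now on $k$ is perfect. A variety is a reduced quasi-projective $k$-scheme. Smooth varieties are equidimensional but need not be connected. An \emph{snc divisor} on a smooth variety $X$ is a reduced divisor with strict normal crossings, possibly empty. Its \emph{strata} are the connected components of the intersections of its irreducible components, together with the connected components of $X$.

In sections \ref{rec} and \ref{main} we fix $A$ and $d\ge0$, and we assume only that
\begin{equation}\tag{$*$}
\eH^q(U,A(s))=0\quad\text{for $U$ smooth affine,\quad $q>\dim U+d$,\quad $s\ge\dim U$.}
\end{equation}
The same vanishing then holds for function fields. By the affine Lefschetz theorem, $(*)$ holds whenever $\mathrm{cd}_\ell\,k\le d$.

\begin{enumerate}
\item \textbf{Homology of pairs} (\cite{Ro}). The complex (\ref{kato}) is defined for every variety $V$ and is covariant for proper morphisms. We write $K_a(V)$ for its homology. For $B\subset V$ closed, put $K_a(V,B)=K_a(V\sm B)$. This is the homology of the quotient of the complex of $V$ by that of $B$. So it is covariant for proper morphisms of pairs and fits into the usual long exact sequence.

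\item \textbf{Gersten resolution} (\cite{BO}, \cite{CTHK}). Let $X$ be smooth of dimension $n$. The Gersten complex is an acyclic resolution of $\hh^q(A(s))$ for both the Zariski and the Nisnevich topology. On a semi-local scheme $S$ of $X$ it is a resolution of $\eH^q(S,A(s))$. \emph{Below, sheaves are Nisnevich sheaves.} Put $\hh_X=\hh^{n+d}(A(n))$. For $Y\subset X$ closed, we have $H^{n-a}_Y(X,\hh_X)=K_a(Y)$.

Let $\epsilon$ be the morphism from the \'etale site to the Nisnevich site, and let $\ff_X=\tau_{<n+d}R\epsilon_*A(n)$. Since $\hh_X$ is the top cohomology sheaf of $R\epsilon_*A(n)$, there is a long exact sequence
\begin{equation}\label{delta}
\cdots\to\eH^{n+d+i}(X,A(n))\to H^i(X,\hh_X)\xrightarrow{\ \delta\ }H^{n+d+i+1}(X,\ff_X)\to\cdots,
\end{equation}
and likewise with supports.

\item \textbf{Alterations} (Gabber, see \cite{IT}). Let $X$ be integral and projective, and let $G\subsetneq X$ be closed. There are a smooth projective $X'$ and a generically finite $f:X'\to X$, of degree prime to $\ell$, such that $f^{-1}(G)$ is the support of an snc divisor.

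If $U\subset X$ is smooth and open, then $f_*f^*=\deg f$ on $K_a(U)$. Indeed, over $U$ the composite $\hh_X\to Rf_*\hh_{X'}\to\hh_X$ is an endomorphism of a sheaf which injects into its generic fibre, and there it is multiplication by $\deg f$.

\item \textbf{Projective fibres}. Let $V'\to V$ be a proper morphism whose fibre at each point $x$ is a projective space over $\kappa(x)$. Then $K_a(V')\to K_a(V)$ is bijective. To see this, filter both complexes by the dimension $m$ of the image $x\in V$, and decompose each fibre into affine spaces. By homotopy invariance \cite[8.6]{Ro}, an affine space of dimension $r>0$ contributes only $H^{m+r+d}(\kappa(x),A(m+r))$, which is zero by $(*)$.

\item \textbf{Correspondences}. Let $\Lambda$ be $\ZZ_{(\ell)}$, or $\ZZ/\ell^r$ if $\ell^rA=0$. For $X,Y$ smooth and projective put
$$\mathrm{Hom}(X,Y)=CH_0(Y_{k(X)})\otimes\Lambda,$$
summed over the components of $X$. This is a quotient of $CH_{\dim X}(X\times Y)\otimes\Lambda$, and composition of correspondences passes to these quotients \cite{KaS}. Correspondences act on $K_a$, compatibly with composition, and a graph acts by push-forward (\cite{Ro}, \cite{De}; see \cite[\S2]{Pi}). A cycle which dominates no component of $X$ acts by zero. This is \cite[Lemme 3.1, Rem.~3.2]{Pi}, whose proof does not use that the two factors are equal. Thus $K_a$ is a functor for the morphisms $\mathrm{Hom}(X,Y)$.
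\end{enumerate}

\section{Presentation of the birational invariants}\label{main}

For $X$ smooth and $E\subset X$ closed, let $\hh_{X,E}=Rj_*j^*\hh_X$, where $j$ is the inclusion of $X\sm E$. Thus $H^{n-a}(X,\hh_{X,E})=K_a(X,E)$.

\begin{lem}\label{local}
Let $E$ be an snc divisor on a smooth variety $X$.
\begin{itemize}
\item[(i)] If $S$ is a semi-local scheme of $X$, then $H^i(S\sm E,\hh^q(A(s)))=0$ for $i>0$ and all $q,s$.
\item[(ii)] If $x\in X$ is not the generic point of a stratum of $E$, the stalks of $\hh_{X,E}$ above $x$ are zero.
\item[(iii)] Let $D\subset X$ be a closed subset containing no stratum of $E$. Let $f:X'\to X$ be a morphism and $\mathcal G$ a complex of sheaves on $X'$. In the derived category, every morphism $f^{-1}\hh_{X,E}\to\mathcal G$ given over $X'\sm f^{-1}(D)$ extends uniquely to $X'$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For $E$ empty this is the exactness of the Gersten complex. Write $E=E'+E_1$ with $E_1$ irreducible. Omitting twists, we have the exact localization sequence
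$$H^i(S\sm E',\hh^q)\to H^i(S\sm E,\hh^q)\to H^i((S\cap E_1)\sm E',\hh^{q-1}).$$
We conclude by induction on the number of components.

(ii) Let $S$ be the henselization of an \'etale $X$-scheme at a point above $x$, and let $\kappa$ be its residue field. The stalk is the Gersten complex of $S\sm E$. By localization, it is a successive extension of shifts of the Gersten complexes of the schemes $S\times_XZ$, where $Z$ runs through the strata containing $x$. If $\dim Z=m$, such a complex resolves
$$\eH^{m+d}(S\times_XZ,A(m))=H^{m+d}(\kappa,A(m)).$$
This group is zero by $(*)$, since $\kappa$ has transcendence degree less than $m$.

(iii) Let $u$ be the inclusion of $X'\sm f^{-1}(D)$. By (ii), the map $u_!u^*f^{-1}\hh_{X,E}\to f^{-1}\hh_{X,E}$ is an isomorphism on stalks. The claim follows by adjunction.
\end{proof}

A \emph{smooth pair} $(X,B)$ consists of a smooth projective variety and a smooth divisor on it, possibly empty. A morphism $(X',B')\to(X,B)$ is a morphism $X'\to X$ which sends $B'$ into $B$.

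\begin{lem}\label{model}
Let $(X,B)$ be a smooth pair of dimension $n$, and let $\alpha\in K_a(X,B)$ with $a<n$. There are a morphism $f:(X',B')\to(X,B)$ from a smooth pair of dimension $n$, a class $\alpha'\in K_a(X',B')$ with $f_*\alpha'=\alpha$, and divisors $Y',D'$ on $X'$ such that:
\begin{itemize}
\item[(i)] $B'+Y'+D'$ is an snc divisor;
\item[(ii)] $\delta\alpha'$ vanishes on $X'\sm(B'\cup(Y'\cap D'))$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $X$ is connected, and we may multiply $\alpha$ by integers prime to $\ell$. Put $i=n-a>0$.

The following construction will be used twice. Given a divisor $G\supset B$, choose an alteration $f:X'\to X$ of degree prime to $\ell$ such that $f^{-1}(G)$ is snc. Let $B'$ be the union of the components of $f^{-1}(B)$ which dominate a component of $B$. After blowing up their pairwise intersections one at a time, we may assume that $B'$ is smooth. The other components of $f^{-1}(B)$ map into a closed subset $D_0\subset B$ which contains no component of $B$. By Lemma \ref{local}(iii), the pull-back over $X'\sm f^{-1}(D_0)$ extends to a morphism
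$$\phi_B:f^{-1}\hh_{X,B}\to\hh_{X',B'}.$$
It sends $\alpha$ to a class $\alpha'\in K_a(X',B')$ whose restriction to $X'\sm f^{-1}(B)$ is $f^*\alpha$. Hence $f_*\alpha'=(\deg f)\alpha$.

Since $a<n$, the class $\alpha$ vanishes outside some divisor $G\supset B$. Applying the construction once, we may therefore assume that $\alpha$ vanishes outside an snc divisor $E\supset B$. Define $\cc$ by the triangle
$$\hh_{X,E}[-1]\xrightarrow{\ \partial\ }\cc\to\hh_{X,B}\to\hh_{X,E},$$
and lift $\alpha$ to $\tilde\alpha\in H^i(X,\cc)$.

Let $S$ be the semi-local scheme of $X$ at the generic points of the strata of $E$. By Lemma \ref{local}(i), $\alpha$ vanishes on $S\sm B$. So $\tilde\alpha|_S=\partial\theta$ for some $\theta\in H^{i-1}(S\sm E,\hh_X)$. By the same lemma the Bloch--Ogus spectral sequence of $S\sm E$ is concentrated in one column, so $\delta\theta=0$. Spreading out, we find a divisor $D$ containing no stratum of $E$ and a class $\theta\in H^{i-1}(X\sm(D\cup E),\hh_X)$ such that
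\begin{equation}\label{theta}
\tilde\alpha|_{X\sm D}=\partial\theta,\qquad\delta\theta=0.
\end{equation}

Now apply the construction to $G=E\cup D$. Let $D'=f^{-1}(D)_{\rm red}$, and let $E'$ be the union of the components of $f^{-1}(E)$ not contained in $D'$. Then $E'=B'+Y'$ for a divisor $Y'$, and (i) holds. By Lemma \ref{local}(iii), the pull-back over $X'\sm D'$ extends to $\phi_E:f^{-1}\hh_{X,E}\to\hh_{X',E'}$. The square
$$\begin{array}{ccc}
f^{-1}\hh_{X,B}&\longrightarrow&f^{-1}\hh_{X,E}\\
{\scriptstyle\phi_B}\big\downarrow&&\big\downarrow{\scriptstyle\phi_E}\\
\hh_{X',B'}&\longrightarrow&\hh_{X',E'}
\end{array}$$
commutes outside $f^{-1}(D\cup D_0)$. As $D\cup D_0$ contains no stratum of $B$, it commutes everywhere, by the uniqueness in Lemma \ref{local}(iii).

Complete the square to a morphism of triangles. The image of $\tilde\alpha$ is a class with supports
$$\tilde\alpha'\in H^i_{Y'\sm B'}(X'\sm B',\hh_{X'})$$
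which lifts $\alpha'$. By (\ref{theta}), its restriction to the complement of $D'$ is the boundary of $f^*\theta$, and is therefore killed by $\delta$. For cohomology with supports in $Y'$, excision shows that removing $D'$ and removing $Y'\cap D'$ give the same groups. So $\delta\tilde\alpha'$ vanishes outside $Y'\cap D'$, and (ii) follows on forgetting the supports.
\end{proof}

\begin{lem}\label{pencil}
Let $(X,B)$ be a smooth pair of dimension $n\ge1$, and let $B+Y+D$ be an snc divisor. After a finite extension of $k$ of degree prime to $\ell$, there are an ample divisor $T\supset Y\cap D$, a smooth pair $(V,B_V)$ of dimension $n-1$, and a morphism $(V,B_V)\to(T,T\cap B)$ which is bijective on all the groups $K_a$.
\end{lem}

\begin{proof}
Let $s_Y,s_D$ be the sections defining $Y,D$. Choose an ample line bundle $L$ such that $L(-Y)$ and $L(-D)$ are very ample. Take general sections $u,v$ of these two bundles, with divisors $H,H'$, and put
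$$s=us_Y,\qquad s'=vs_D,\qquad T=\{s=s'\}.$$
The linear system of all sections $us_Y-vs_D$ embeds both $X\sm Y$ and $X\sm D$. So Bertini's theorem gives:
\begin{itemize}
\item[(a)] $B+Y+D+H+H'$ is an snc divisor, and $B$, $H$, $H'$ are smooth;
\item[(b)] outside $\{s=s'=0\}$, the divisor $T$ is smooth and transverse to $B$.
\end{itemize}
If $k$ is finite, such $u,v$ exist over an extension of degree prime to $\ell$.

Suppose that $Y\cap D$ is not empty, and blow up one of its irreducible components $C$. Divide $s$ and $s'$ by the equation of the exceptional divisor, and let $T_1$ be the locus where the two new sections agree. Replace $Y,D$ by their strict transforms and $B,H,H'$ by their inverse images. Property (a) is preserved, and $Y\cap D$ has one component fewer.

Near a point $c\in C$ write $C=\{x=y=0\}$, $s=xw$ and $s'=yw'$. In the blow-up, with coordinates $(\lambda:\mu)=(x:y)$, the equation of $T_1$ is
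\begin{equation}\label{eqT}
\lambda w=\mu w'.
\end{equation}
The fibre of $T_1\to T$ at $c$ is thus $\PP^0_{\kappa(c)}$ or $\PP^1_{\kappa(c)}$. By item 4 of section \ref{rec}, the map $K_a(T_1\sm B)\to K_a(T\sm B)$ is bijective. If the two sides of (\ref{eqT}) are nonzero at a point of $T_1$ above $c$, then $T_1$ is transverse there to the exceptional line over $c$. This line lies in $B$ if it meets $B$. Hence (b) is preserved as well.

Repeating this step gives a tower
\begin{equation}\label{tower}
X_N\to\cdots\to X_0=X,\qquad T_\nu\subset X_\nu,
\end{equation}
with $Y\cap D=\emptyset$ in $X_N$. Consider a point of $X_N$ where $s=s'=0$. By symmetry, assume that it is not on $D$. Then $s'$ is a local equation of $H'$, while $ds$ lies in the span of the conormal directions of the branches of $Y+H$. By (a), the divisor $T_N$ is smooth and transverse to $B$ at this point too. We take $V=T_N$ and $B_V=T_N\cap B$.
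\end{proof}

\begin{prop}\label{lef}
Let $(X,B)$ be a smooth pair and let $\alpha\in K_a(X,B)$. Then $\alpha$ is the push-forward of a class on a smooth pair of dimension $a$.
\end{prop}

\begin{proof}
We use induction on $n=\dim X$. There is nothing to prove if $n\le a$, so let $i=n-a>0$. By Lemma \ref{model} we may assume that there is an snc divisor $B+Y+D$ such that $\delta\alpha$ vanishes outside $B\cup(Y\cap D)$. A constant field extension of degree prime to $\ell$ is harmless, so we may take $T$ and $(V,B_V)$ as in Lemma \ref{pencil}.

The open set $U=X\sm(T\cup B)$ is affine, and $\delta\alpha|_U=0$. By (\ref{delta}), the class $\alpha|_U$ comes from $\eH^{n+d+i}(U,A(n))$, which is zero by $(*)$. Hence $\alpha$ comes from $K_a(T,T\cap B)=K_a(V,B_V)$. Since $\dim V=n-1$, the induction hypothesis applies.
\end{proof}

\begin{theo}\label{pres}
Assume $(*)$, for instance $\mathrm{cd}_\ell\,k\le d$. Let $X$ be a smooth projective $k$-variety and let $a\ge0$.
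\begin{itemize}
\item[(i)] Every class in $K_a(X)$ has the form $g_*\beta$, where $T$ is smooth and projective of dimension $a$, $g:T\to X$ is a morphism, and $\beta\in\nH^{a+d}(T,A(a))$.
\item[(ii)] For such $(T,g,\beta)$, one has $g_*\beta=0$ if and only if there are a smooth pair $(V,B)$ of dimension $a+1$, morphisms $h:V\to X$ and $\rho:B\to T$ with $h|_B=g\rho$, and a class $\theta\in H^{a+1+d}(k(V),A(a+1))$, unramified outside $B$, such that
$$\beta=\rho_*(\partial_B\theta).$$
\end{itemize}
\end{theo}

\begin{proof}
Part (i) is Proposition \ref{lef} with $B=\emptyset$. In (ii), the class $\theta$ is an element of $K_{a+1}(V,B)$, so $\partial_B\theta\in K_a(B)$ dies in $K_a(V)$. The condition is therefore sufficient.

Conversely, assume $g_*\beta=0$. Use $g$ and a projective embedding to embed $T$ in $W=X\times\PP^r$ with positive codimension. Since $K_a(W)=K_a(X)$, the class $\beta$ is the boundary of some $\alpha\in K_{a+1}(W,T)$. Let $\tilde W$ be the blow-up of $W$ along $T$, with exceptional divisor $E$. Then $(\tilde W,E)$ is a smooth pair and $K_{a+1}(\tilde W,E)=K_{a+1}(W,T)$. By Proposition \ref{lef}, the class $\alpha$ is the image of a class $\theta$ under a morphism $(V,B)\to(\tilde W,E)$, where $(V,B)$ is a smooth pair of dimension $a+1$. Let $h$ and $\rho$ be the composites $V\to\tilde W\to X$ and $B\to E\to T$. Push-forward commutes with the boundary map, so $\beta=\rho_*(\partial_B\theta)$.
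\end{proof}

\begin{theo}\label{inv}
Assume $(*)$. Let $X,Y$ be smooth projective $k$-varieties and let $\Gamma\in CH_{\dim X}(X\times Y)$. For a finitely generated extension $F/k$, consider
$$\Gamma_F:CH_0(X_F)\otimes\Lambda\to CH_0(Y_F)\otimes\Lambda.$$
\begin{itemize}
\item[(i)] If $\Gamma_F$ is zero (resp.\ surjective) for all $F$ of transcendence degree $a$, then $\Gamma_*:K_a(X)\to K_a(Y)$ is zero (resp.\ surjective).
\item[(ii)] If $\Gamma_F$ is bijective for all $F$ of transcendence degree $a$, and surjective for all $F$ of transcendence degree $a+1$, then $\Gamma_*:K_a(X)\to K_a(Y)$ is bijective.
\end{itemize}
\end{theo}

\begin{proof}
For $T$ smooth, projective and connected, $\Gamma_{k(T)}$ is the map $\mathrm{Hom}(T,X)\to\mathrm{Hom}(T,Y)$ given by composition with $\Gamma$.

(i) Write a class in $K_a(X)$ as $g_*\beta$, as in Theorem \ref{pres}(i). In the first case $\Gamma\circ g=0$, so $\Gamma_*g_*\beta=0$. In the second case, write a class in $K_a(Y)$ as $g_*\beta$. Then $g=\Gamma\circ\gamma$ for some $\gamma\in\mathrm{Hom}(T,X)$, and $g_*\beta=\Gamma_*(\gamma_*\beta)$.

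(ii) It remains to prove injectivity. Let $\alpha=g_*\beta$, with $g:T\to X$ and $\dim T=a$, and assume $\Gamma_*\alpha=0$. Represent $\Gamma\circ g$ by a combination of subvarieties of $T\times Y$ which are generically finite over components of $T$. Let $T'$ be the disjoint union of smooth alterations of these subvarieties, of degrees prime to $\ell$. This gives a factorization
$$\Gamma\circ g=g'\circ\tau,$$
where $g':T'\to Y$ is a morphism, $\tau\in\mathrm{Hom}(T,T')$ and $\dim T'=a$.

We have $g'_*(\tau_*\beta)=0$. Theorem \ref{pres}(ii) gives an inclusion $\iota:B\to V$, morphisms $h:V\to Y$ and $\rho:B\to T'$, and a class $\beta_B\in K_a(B)$, with
$$h\iota=g'\rho,\qquad\rho_*\beta_B=\tau_*\beta,\qquad\iota_*\beta_B=0.$$
By surjectivity we can write $g'=\Gamma\circ\gamma'$ and $h=\Gamma\circ\gamma''$. By injectivity over the function fields of $T$ and of $B$, we get $g=\gamma'\circ\tau$ and $\gamma'\circ\rho=\gamma''\circ\iota$. Therefore
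$$\alpha=\gamma'_*\tau_*\beta=\gamma'_*\rho_*\beta_B=\gamma''_*\iota_*\beta_B=0.\qedhere$$
\end{proof}

\begin{rem}
\begin{itemize}
\item[(i)] The graph of a birational map and the projection $X\times\PP^r\to X$ satisfy the hypotheses of (ii) for every $a$. These are the cases in \cite[Th.~3.3]{Pi}. Theorem \ref{inv} also holds over an imperfect field with $\mathrm{cd}_\ell\,k\le d$, because purely inseparable extensions change neither $K_a$ nor $CH_0\otimes\Lambda$.
\item[(ii)] The dimension in Theorem \ref{pres}(i) cannot be lowered, since $K_a(T)=0$ if $\dim T<a$. In Theorem \ref{inv}(i), transcendence degree $a-1$ does not suffice in general. For example, let $k$ be algebraically closed, $d=0$ and $A=\Lambda=\ZZ/\ell$. Multiplication by $\ell$ on an elliptic curve is bijective on $CH_0/\ell$ over $k$, but it is zero on $K_1\simeq(\ZZ/\ell)^2$. We do not know whether the hypothesis in transcendence degree $a+1$ can be dropped from Theorem \ref{inv}(ii).
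\item[(iii)] The theorem applies where no decomposition of the diagonal exists. Let $k$ be algebraically closed, $d=0$ and $a\ge1$. Let $X\subset\PP^r$ be a smooth hypersurface of degree $e$ with $2e^{a+1}\le r$. Over a field $F$ of transcendence degree $a$, any two rational points of $X$ are joined by a chain of two lines. Indeed, the middle point must satisfy $2e$ equations of degree at most $e$, and the Tsen--Lang theorem applies. Applying this over the finite extensions of $F$ gives $CH_0(X_F)=\ZZ$, and so $K_a(X)=0$. On the other hand, over $\mathbb C$ a very general $X$ with $r\ge4$ and $e\ge\log_2(r-1)+2$ has no integral decomposition of the diagonal \cite{S2}. For $r$ large the two inequalities are compatible. See \cite{TX} for related results on one-cycles of separably rationally connected varieties, obtained by deforming curves.
\end{itemize}
\end{rem}

The next row of the spectral sequence can now be treated one degree at a time.

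\begin{cor}\label{next}
Assume $\mathrm{cd}_\ell\,k\le d$. Fix $a\ge0$ and $n\ge a+2$. The following are equivalent:
\begin{itemize}
\item[(i)] $\nH^{a+d}(T,A(a))=0$ for all smooth projective $T$ of dimension $a$;
\item[(ii)] $K_a(X)=0$ for all smooth projective $X$;
\item[(iii)] birational maps between smooth projective varieties of dimension $n$ induce isomorphisms on $H^{n-1-a}(-,\hh^{n+d-1}(A(n-1)))$.
\end{itemize}
\end{cor}

\begin{proof}
Theorem \ref{pres} shows that (i) implies (ii). Statement (ii) in dimension $n-1$ is the hypothesis of \cite[Lemme 3.1]{Pi} for the groups in (iii). So (iii) follows as in the proof of \cite[Th.~3.3]{Pi}. Finally, given $T$, put $V=T\times\PP^{n-2-a}$. Blowing up $V\times\{\mathrm{pt}\}$ in $V\times\PP^2$ adds to the group in (iii) the direct summand $K_a(V)=K_a(T)$. Hence (iii) implies (i).
\end{proof}

\section{Generators over a finite field}\label{fin}

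\subsection{Recollections on motivic homology}

Let $k=\FF$ be finite. Let $U$ be a smooth variety of dimension $m$ such that $\eH^q(\overline U,\ZZ/\ell)=0$ for $q>m$, for instance an affine one. Then $\eH^m(\overline U,\QZl)$ is a quotient of $\eH^m(\overline U,\Ql)$. So the Hochschild--Serre spectral sequence gives:
\begin{itemize}
\item[(W)] $\eH^q(U,\QZl(s))=0$ for $q>m+1$. The same holds for $q=m+1$ if Frobenius has no nonzero fixed vector in $\eH^m(\overline U,\Ql(s))$.
\end{itemize}
By \cite{Del}, the weights of $\eH^m(\overline U,\Ql)$ are at most $2m$. They lie in $\{m,m+1\}$ if $U$ is the complement of a smooth divisor in a smooth projective variety. In particular $(*)$ holds for $d=0$ and $A=\QZl(c)$, $c>0$. So section \ref{main} applies to the groups $H^i(X,\hh^n(\QZl(j)))$ with $j>n$.

We now take $d=0$ and $A=\QZl(-1)$, so that
$$K_a(X)=H^{n-a}(X,\hh^n(\QZl(n-1))).$$
Condition $(*)$ fails. However, $\hh_X$ is still the top cohomology sheaf, by a result of Kahn and Saito--Sato \cite[Prop.~4.2]{Pi}. So items 1--3 of section \ref{rec} remain valid. Item 5 remains valid for $a\ge2$, by the proof of \cite[Th.~4.5]{Pi}.

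For any variety $V$ and any $e\in\ZZ$, consider the higher Chow groups
$$M_t(V,e)=CH_e(V,t-2e;\QZl).$$
They satisfy localization \cite{Bl}, and an $\mathbb A^1$-bundle $V'\to V$ has $M_t(V',e)=M_{t-2}(V,e-1)$. We use three further results.

\begin{enumerate}
\item[(BL)] (\cite{Vo}, \cite{GL}) For $X$ smooth of dimension $n$ and $Y\subset X$ closed,
$$M_t(Y,e)=H^{2n-t}_Y(X,\tau_{\le n-e}R\epsilon_*\QZl(n-e)).$$
In particular, (\ref{delta}) contains the exact sequence
\begin{equation}\label{mot}
K_{t+1}(Y)\xrightarrow{\ \delta\ }M_t(Y,1)\to H^{2n-t}_{Y,\text{\'et}}(X,\QZl(n-1)).
\end{equation}
\item[(KS)] (Kerz--Saito \cite{KeS}) For $V$ smooth of dimension $m$, write $KH_t(V)$ for $H^{m-t}(V,\hh^{m+1}(\QZl(m)))$. If $V$ is also projective, this group is zero for $t>0$ and is $(\QZl)^{\pi_0(V)}$ for $t=0$.
\item[(S)] (Schreieder \cite[Th.~1.1, Cor.~1.2]{S1}) Let $U$ be open in a smooth projective variety. Let $Z,C\subset U$ be closed, with $\dim Z+\dim C<\dim U$. There are a closed $Z_1\supset Z$ with $\dim Z_1\le\dim Z+1$ and an open $U'\supset C$ such that, in \'etale cohomology, the map
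$$H^*_Z(U,\mu_{\ell^r}^{\otimes s})\to H^*_{Z_1\cap U'}(U',\mu_{\ell^r}^{\otimes s})$$
is zero.
\end{enumerate}

\subsection{The generators}

The first lemma replaces Lemma \ref{model}. The stalks now vanish only in codimension two, so we localize along a curve instead of a finite set.

\begin{lem}\label{modelf}
Let $X$ be smooth, projective and connected of dimension $n$, and let $\alpha\in K_a(X)$ with $a<n$. There are a smooth projective alteration $f:X'\to X$ of degree prime to $\ell$ and an snc divisor $Y'+D'$ on $X'$ such that $\delta f^*\alpha$ vanishes outside $Y'\cap D'$.
\end{lem}

\begin{proof}
After a first alteration, $\alpha$ comes from a class $\tilde\alpha\in K_a(Y)$, where $Y$ is an snc divisor. Choose a closed subset $C\subset X$ of dimension at most one which contains the strata of dimension zero, and a complete intersection curve in each of the other strata. A closed subset disjoint from $C$ meets every stratum in codimension at least two.

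Let $U$ run through the open neighbourhoods of $C$. We claim that, for each stratum $S$,
\begin{equation}\label{lim}
\varinjlim_U M_t(S\cap U,1)=0\qquad\text{for }t<\dim S.
\end{equation}
A class in $M_t(S\cap U,1)$ is supported on a closed subset $Z$ of dimension at most $t-1\le\dim S-2$. By (S), after shrinking $U$, its \'etale class with supports dies on a closed subset $Z_1\supset Z$ of dimension at most $t$. As $K_{t+1}(Z_1)=0$, the sequence (\ref{mot}) shows that the class itself dies on $Z_1$. This proves (\ref{lim}).

By Mayer--Vietoris for the components of $Y$, it follows that $\varinjlim M_t(Y\cap U,1)=0$ for $t<n-1$. Hence $\delta\tilde\alpha\in M_{a-1}(Y,1)$ vanishes outside some closed subset $W\subset X$ disjoint from $C$.

Let $\cc$ be the complex of local cohomology of $\hh_X$ along $Y$, so that $\tilde\alpha\in H^{n-a}(X,\cc)$. As in Lemma \ref{local}(ii), its stalks above $W$ are built from groups $H^m(\kappa,\QZl(m-1))$, where $\kappa$ has transcendence degree at most $m-2$. Such a field has cohomological dimension less than $m$, so these stalks are zero.

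Blow up $W$ and take an alteration, to obtain $f:X'\to X$ such that $D'=f^{-1}(W)_{\rm red}$ and $f^{-1}(Y\cup W)_{\rm red}$ are snc divisors. Let $Y'$ be the union of the components of $f^{-1}(Y)$ not contained in $D'$, and let $\cc'$ be the local cohomology complex of $\hh_{X'}$ along $Y'$. As in Lemma \ref{local}(iii), the pull-back over $X'\sm D'$ extends uniquely to $f^{-1}\cc\to\cc'$. By uniqueness, this extension is compatible with the maps to $\hh_{X'}$. Thus $f^*\alpha$ lifts to a class with supports in $Y'$ whose image under $\delta$ vanishes outside $D'$. We conclude by excision.
\end{proof}

The construction of the tower (\ref{tower}) did not use $(*)$. The second lemma replaces the comparison of $K_a(T_N)$ with $K_a(T_0)$.

\begin{lem}\label{pencilf}
In the tower (\ref{tower}), with $B=\emptyset$, put $U_\nu=X_\nu\sm T_\nu$. Then $U_0$ is open in $U_N$, and:
\begin{itemize}
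\item[(i)] the restriction $M_t(U_N,1)\to M_t(U_0,1)$ is injective for $t<n-1$;
\item[(ii)] $\eH^q(\overline U_N,\ZZ/\ell)=0$ for $q>n$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Call a smooth variety $V$ \emph{good} if $M_t(V,e)=0$ for all $t<\dim V$ and $e\le0$. By localization, removing a good smooth divisor from a good variety leaves a good variety. By the blow-up formula, blowing up a good smooth centre of codimension two in a good variety gives a good variety.

If $S$ is smooth and projective of dimension $m$ and $H$ is a smooth ample divisor on it, then $V=S\sm H$ is good. For $e<0$, (BL) gives $M_t(V,e)=\eH^{2m-t}(V,\QZl(m-e))$, and (W) applies. For $e=0$, (BL) gives an exact sequence
$$KH_{t+2}(V)\to M_t(V,0)\to\eH^{2m-t}(V,\QZl(m)).$$
If $m\ge2$, the left term is zero by (KS), because $\pi_0(H)=\pi_0(S)$. The right term is zero for $t<m$ by (W), because $m+1<2m$. If $m=1$, then $M_0(V,0)=0$ because $\mathrm{Pic}\,V$ is finite. Finally, $M_t(V,0)$ is always zero for $t<0$.

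We claim that $S\sm H$ is good for every $\nu$ and every stratum $S$ of $Y+D+H'$ in $X_\nu$. We have just seen this for $\nu=0$. A stratum in $X_{\nu+1}$ is the strict transform of a stratum $S$ in $X_\nu$. It is either isomorphic to $S$, or the blow-up of $S$ along a disjoint union of strata of codimension two. The claim follows by induction. It also holds with $H$ and $H'$ exchanged.

Let $C$ be the centre of $X_{\nu+1}\to X_\nu$, and let $w,w'$ be as in (\ref{eqT}). On $C$, the zero locus of $w$ is cut out by $H$ and the components of $Y$ not containing $C$, and similarly for $w'$. By the claim and induction on the number of components, the open subsets $\{w\ne0\}$ and $\{w'\ne0\}$ of $C$ are good, and so is their intersection. Since $\dim C=n-2$, Mayer--Vietoris shows that their union $C^\circ$ satisfies $M_t(C^\circ,0)=0$ for $t<n-3$.

Since $C\subset T_\nu$, the variety $U_\nu$ is open in $U_{\nu+1}$. By (\ref{eqT}), its complement is an $\mathbb A^1$-bundle over $C^\circ$. So $M_t(U_{\nu+1}\sm U_\nu,1)=0$ for $t<n-1$, and (i) follows by localization.

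(ii) The same induction on strata, with the blow-up formula, shows that the direct image on $X$ of $\Ql[\dim S]$ is perverse for every stratum $S\subset X_\nu$. In particular $X_N\to X$ is semismall, that is, $\dim X_N\times_XX_N\le n$.

On $X_N$ the equations of $Y$ and $D$ have no common zero. They define an $X$-morphism
$$\varphi:X_N\to\PP(L(-Y)\oplus L(-D)),$$
which is a fortiori semismall onto its image. The divisor $T_N$ is the inverse image of the zero locus of the section $(u,-v)$ of the ample bundle $\mathcal O(1)$. So $U_N$ is proper and semismall over an affine variety. Artin's vanishing theorem, applied to the perverse sheaf $R\varphi_*\ZZ/\ell[n]$, gives (ii).
\end{proof}

\begin{theo}\label{thfin}
Let $X$ be a smooth projective variety of dimension $n$ over a finite field $\FF$ of characteristic different from $\ell$, and let $a\ge2$.
\begin{itemize}
\item[(i)] Every class in $H^{n-a}(X,\hh^n(\QZl(n-1)))$ has the form $g_*\beta$, where $T$ is smooth and projective of dimension $a$, $g:T\to X$ is a morphism, and $\beta\in\nH^a(T,\QZl(a-1))$.
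\item[(ii)] Theorem \ref{inv}(i) holds for these groups, with $\Lambda=\ZZ_{(\ell)}$. In particular, two correspondences which are mutually inverse on $CH_0$ over all fields of transcendence degree $a$ are mutually inverse on these groups.
\end{itemize}
\end{theo}

\begin{proof}
Part (ii) follows from (i) as in the proof of Theorem \ref{inv}. For (i), it suffices to show that if $n>a$, every $\alpha\in K_a(X)$ comes from a smooth projective variety of dimension $n-1$. We may assume that $X$ is connected, and we may pull back along alterations of degree prime to $\ell$.

Suppose first that $n\ge4$. By Lemma \ref{modelf} we may assume that $\delta\alpha$ vanishes outside $Y\cap D$, with $Y+D$ snc. Form the tower (\ref{tower}) and pull $\alpha$ back to $X_N$. The class $\delta\alpha\in M_{a-1}(X_N,1)$ vanishes on $U_0$, hence on $U_N$ by Lemma \ref{pencilf}(i). So $\alpha|_{U_N}$ comes from $\eH^{2n-a}(U_N,\QZl(n-1))$, where $2n-a>n$. Since $T_N$ is smooth, the weights of $\eH^n(\overline U_N,\Ql)$ are at most $n+1<2(n-1)$. By Lemma \ref{pencilf}(ii) and (W), the \'etale group is zero. Hence $\alpha$ comes from $K_a(T_N)$.

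The remaining case is $n=3$, $a=2$. Here $\delta\alpha\in M_1(X,1)=0$. We choose a surface by Chebotarev's theorem, in the manner of Schoen \cite{Sch}. Replace $\FF$ by the field of constants of $X$. After an extension of degree prime to $\ell$, there is a Lefschetz pencil on $X$. Let $\pi$ be the fundamental group of the curve parametrizing its smooth members $T$.

The group $\pi$ acts orthogonally on the vanishing cohomology $E\subset\eH^2(\overline T,\Ql(1))$. The space $E$ is nondegenerate and is spanned by the vanishing cycles $v$. The geometric monodromy group contains the reflections $\sigma_v$; this holds in characteristic $2$ as well, because the total space of the pencil is regular (see \cite[\S\S4.2--4.3]{Del}).

Choose $\gamma\in\pi$ of degree one whose fixed space $E^\gamma$ has minimal dimension. Suppose $E^\gamma\ne0$. Then some vanishing cycle $v$ lies outside $(E^\gamma)^\perp=(\gamma-1)E$. If $\sigma_v\gamma x=x$, then $\gamma x-x=\sigma_vx-x$ lies in $(\gamma-1)E\cap\Ql v=0$. So the fixed space of $\sigma_v\gamma$ is $E^\gamma\cap v^\perp$, which contradicts minimality. Thus $E^\gamma=0$.

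Having no nonzero fixed vector and having degree prime to $\ell$ are open conditions on $\pi$. By Chebotarev's theorem, after an extension of degree prime to $\ell$ there is a smooth member $T$ such that Frobenius has no nonzero fixed vector in $E$. The space $\eH^3(\overline X\sm\overline T,\Ql(2))$ is an extension of $E$ by a space of weight $-1$. So (W) gives $\eH^4(X\sm T,\QZl(2))=0$. By (\ref{delta}), the class $\alpha$ vanishes on $X\sm T$, and hence comes from $K_2(T)$.
\end{proof}

\end{document}
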